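\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\fj}{\mathfrak j}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\kka}{kk^{\rm alg}}
\newcommand{\kkr}{kk^{\rm rat}}
\newcommand{\kkb}{kk^{\bullet}}
\newcommand{\id}{{\rm id}}

\begin{document}
\title{Bivariant $K$-theory and rational series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We describe Cuntz's bivariant $K$-groups $\kka(A,D)$ by invertible
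matrices over a ring of noncommutative rational series on $A$ with
values in $D$. Here $D$ is any locally convex algebra, and $A$ has
countable dimension or is linearly a complemented subspace of the
space of rapidly decreasing sequences. It follows that, for such $A$,
the theory $\kka$ agrees on $m$-algebras with the earlier theory $kk$,
and that every class comes from an extension of length one of a
nilpotent extension of $A$. We also obtain a universal approximation
of algebras like the Weyl algebra by $m$-algebras.
\end{abstract}

\section{Introduction}
This article gives a new description of the bivariant $K$-groups of
locally convex algebras. There are two such theories, both due to
Cuntz. The first one, $kk$, is defined on $m$-algebras, i.e.\ on
projective limits of Banach algebras \cite{CuDoc}. The second one,
$\kka$, was introduced in \cite{CuW} so as to include algebras without
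submultiplicative seminorms, such as the Weyl algebra $W$. In both
theories a class is the classifying map of an extension of arbitrary
length. This yields products and exact sequences, but it leaves two
basic questions unanswered.

The first question is whether the second theory extends the first. For
$m$-algebras there is a natural map $kk(A,B)\to\kka(A,B)$, but the
group on the right also involves extensions whose middle terms are not
$m$-algebras. In \cite{CuW} this was open even for $A=B=\Cz$, and a
third theory, exact only on certain extensions, was set up there to
retain integral information. Cuntz and Thom \cite{CT} then computed
$\kka(\Cz,D\hot\cL_p)$, for a Schatten ideal $\cL_p$, as an algebraic
$K$-group; see also \cite{CoT}. Recently Datta and Mukherjee \cite{DM}
identified the $K$-theory of a bornological variant with diffeotopy
$K$-theory. Their explicit computations again use Schatten ideals.
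These results concern the first variable $\Cz$, or algebras built from
it.

The second question is whether long extensions are needed at all. For
$C^*$-algebras, Kasparov's technical theorem reduces everything to
length one. For locally convex algebras it has been doubted that such
a reduction exists, see the introduction of \cite{Gr}.

We answer both questions when the first variable is \emph{of type
$s$}. This is a condition on the underlying linear space only. It
holds for every algebra of countable dimension and for the usual
smooth algebras of noncommutative geometry, such as $C^\infty(M)$ for
compact $M$, smooth noncommutative tori, and the algebra $\cK$ of
smooth compact operators. Let $\fj$ be the kernel of the
multiplication map from the tensor algebra over $A$ to $A$. A
\emph{rational series} on $A$ with values in $D$ is a linear map from
the tensor algebra to $D$ which is continuous in each degree and
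vanishes on a power of $\fj$. These series form a ring $\cE_A(D)$
under convolution. Our main result, Theorem \ref{main}, is an
isomorphism
\[
\kka(A,D)\;\cong\;\varinjlim_k\;\pi_0\,GL\bigl(\cE_A(\cK\hot S^{2k}D)\bigr).
\]
Here $S$ is the suspension, $\pi_0$ stands for diffotopy classes, and
the limit is taken over Bott maps. The algebra $D$ is arbitrary if $A$
is Fr\'echet or of countable dimension, and Fr\'echet otherwise. A
homomorphism $g:A\to D$ corresponds to the invertible element $1-g$.

For $m$-algebras the same formula computes $kk$. Hence
\[
kk_*(A,B)\;\cong\;\kka_*(A,B)
\]
for every Fr\'echet $m$-algebra $A$ of type $s$ and every $m$-algebra
$B$. The formula also shows that the iterated ideals $J^kA$ in Cuntz's
definition are not needed to represent classes: powers of $JA$
suffice. In section \ref{approx} we go beyond $m$-algebras in the
first variable. We show that a certain completion $\bar JA$ of $\fj$,
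which is always an $m$-algebra, satisfies
$\kka_*(A,B)\cong kk_{*+1}(\bar JA,B)$ for all Fr\'echet $m$-algebras
$B$. In the last two sections we obtain exact sequences for extensions
without a linear section, and a bivariant form of the theorem of Cuntz
and Thom.

The proof rests on two properties of $\cE_A(D)$. The ring is defined
by linear conditions, so it is exact in $D$, and the index map carries
$1-\id_A$ through an extension of any length. Conversely, an
invertible rational series has a companion matrix, and this is a
quasihomomorphism. The ingredients have classical sources. Computing a
bivariant group as $K$-theory of a dual algebra is Paschke's idea
\cite{Pa}. The elements $1-g$ and their linearization occur in the
$K$-theory of endomorphisms \cite{Al}, \cite{Sh}. The realization of a
rational series by its Hankel form is standard \cite{BR}. The use of
the powers of $\fj$ is due to Cuntz and Quillen \cite{CQ}.

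Infinite-dimensional Banach algebras are not of type $s$. They are
allowed in the second variable, but for such algebras in the first
variable we leave both questions open.

\section{Locally convex algebras}
We use the terminology of \cite{CuW}. A locally convex algebra is
complete and has a jointly continuous product. Fr\'echet algebras are
not assumed to be $m$-algebras. Linear maps and homomorphisms between
locally convex spaces are understood to be continuous, and an
\emph{extension} has a linear section. We write $D^+$ for $D$ with a
unit adjoined and $D[0,1]$ for the smooth $D$-valued functions whose
derivatives vanish at the endpoints. The functions vanishing at $1$
form the cone $D[0,1)$, and those vanishing at $0$ and $1$ form the
suspension $SD$. The space of rapidly decreasing sequences is $s$, and
$\cK=s\hot s$.

\subsection{The two bivariant theories}
Let $0\to JA\to TA\to A\to0$ be the universal extension of $A$ among
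locally convex algebras. Then
\[
\kka(A,D)=\varinjlim_k\,\langle J^kA,\cK\hot S^kD\rangle ,
\]
where the brackets denote diffotopy classes of homomorphisms. The
connecting maps send $f:J^kA\to D'$ to the classifying map
$J^{k+1}A\to SD'$ given by $f$ and the cone extension
$0\to SD'\to D'[0,1)\to D'\to0$. For $m$-algebras, $kk(A,D)$ is given
by the same formula with the universal extension
$0\to\hat JA\to\hat TA\to A\to0$ among $m$-algebras
\cite[\S15]{CuW}. Here $\hat TV$ is the completion of
$\bigoplus_{n\ge1}V^{\otimes n}$ for the seminorms
$\sum_n\gamma^{\otimes n}$, where $\gamma$ runs through the continuous
seminorms on $V$. Restriction to $J^kA$ gives a functor $kk\to\kka$.

We write $\kkb$ for either theory. In the case of $kk$, all algebras
are $m$-algebras and $T,J$ stand for $\hat T,\hat J$. Products are
written from left to right, and $[g]$ is the class of a homomorphism
$g$. We use the following facts from \cite{CuDoc} and
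\cite[\S\S2--10]{CuW}.
\begin{itemize}
\item $\kkb$ is diffotopy invariant and stable under $\cK$ and under
matrices. The corner inclusions of $\cK$ into $M_r(\cK)$ and into
$\cK\hot\cK$ are diffotopic to isomorphisms.
\item Extensions and mapping cones give long exact sequences in both
variables. For an extension $0\to I\to E\stackrel q\to Q\to0$, the
inclusion $i_q$ of $I$ into the mapping cone $C_q\subset E\oplus Q[0,1)$
is invertible in $\kkb$. The connecting class in $\kkb(SQ,I)$ is
$\pm[j_q][i_q]^{-1}$, where $j_q:SQ\to C_q$ is the inclusion.
\item There is an exterior product, and Bott periodicity holds. So
the groups are indexed by $\Zz/2$, with $\kkb_1(A,D)=\kkb(A,SD)$.
\item For a Fr\'echet $m$-algebra $B$, the groups $kk_*(\Cz,B)$ are
the topological $K$-groups of Phillips \cite{Ph}, see
\cite[\S7]{CuDoc}.
\end{itemize}

Fix a loop $z\in1+S\Cz$ of modulus one and winding number one. Fix
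also a smooth path $R_t$ of rotation matrices, with derivatives
vanishing at the endpoints, whose angle is $\pi/2$ for $t=0$ and $0$
for $t=1$. For an invertible element $u$ put
\[
U_t(u)=(u\oplus1)\,R_t\,(u^{-1}\oplus1)\,R_t^{-1}.
\]
This path joins $U_0(u)=u\oplus u^{-1}$ to $U_1(u)=1$. Let
$p_0=1\oplus0$, and let $p_1=U(z)p_0U(z)^{-1}\in M_2((S^2\Cz)^+)$ be
the Bott projection. Then $\beta=[p_0]-[p_1]$ generates
$kk(\Cz,S^2\Cz)\cong\Zz$. By periodicity this group contains an
invertible element, so $\beta$ is invertible. Tensoring with $D$ gives
invertible elements $\beta_D\in\kkb(D,S^2D)$.

\subsection{Spaces of type $s$}
\begin{definition}
A complete locally convex space is \emph{of type $s$} if every linear
map from it to a Fr\'echet space factors through $s$. A pair $(A,D)$
of locally convex algebras is \emph{regular} if $A$ is of type $s$ and
one of the following holds: $D$ is Fr\'echet; $A$ is Fr\'echet; $A$
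has countable dimension and carries the fine topology.
\end{definition}

Thus a Fr\'echet space is of type $s$ exactly if it is isomorphic to a
complemented subspace of $s$.

\begin{lemma}\label{types}
The spaces of type $s$ are closed under complemented subspaces,
countable direct sums, $\hot$ and $\hat T$.
\end{lemma}
\begin{proof}
The first claim is clear. A linear map from $V\hot V'$ or $\hat TV$ to
a Fr\'echet space involves only countably many seminorms on $V$ and
$V'$, and the maps to the corresponding Fr\'echet completions factor
through $s$. So in all cases we may assume that the given spaces are
$s$. We have $s\hot s\cong s$.

The space $\hat Ts$ has the words $w=e_{i_1}\otimes\dots\otimes e_{i_n}$
as a basis. Its seminorms are the $\ell^1$-norms with weights $|w|^k$,
where $|w|=\prod(2+i_j)$, $i_j\ge0$. The sum $C=\sum|w|^{-2}$ is
finite, since $\sum_{i\ge0}(2+i)^{-2}<1$. If the words are enumerated
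by increasing weight, then $(n+1)/C\le|w_n|^2\le(n+2)^2$. Hence
$\hat Ts\cong s$.

Let $f:\bigoplus_ns\to F$ be given, and let
$\gamma_0\le\gamma_1\le\dots$ define the topology of $F$. Choose
$c_n>0$ and integers $k_n\ge1$ with
$\gamma_n(f(e_{ni}))\le c_n(1+i)^{k_n}$. The map
$l(n,i)=2^n(2(1+i)^{k_n}+1)$ is injective. Then $f$ is the composition
of $e_{ni}\mapsto c_ne_{l(n,i)}$ with the map $s\to F$ which sends
$e_{l(n,i)}$ to $f(e_{ni})/c_n$ and the other basis vectors to $0$.
Both maps are continuous.
\end{proof}

In particular, every space of countable dimension with the fine
topology is of type $s$. So is $C_c^\infty(M)$ for a second countable
manifold $M$.

\subsection{Completions of the tensor algebra}
Let $T_{alg}A$ be the algebraic tensor algebra without unit, let
$\sigma:A\to T_{alg}A$ be the inclusion, and let $\fj$ be the kernel
of the multiplication map $T_{alg}A\to A$. Put $\sigma(1)=1$ and
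$\omega(x,y)=\sigma(xy)-\sigma(x)\sigma(y)$. By \cite{CQ} the map
\[
x_0\otimes\dots\otimes x_{2n}\longmapsto
\sigma(x_0)\,\omega(x_1,x_2)\cdots\omega(x_{2n-1},x_{2n})
\]
identifies $\bigoplus_{n\ge0}A^+\otimes A^{\otimes2n}$ with
$(T_{alg}A)^+$, and the power $\fj^m$ corresponds to the sum over
$n\ge m$. Let $\bar TA$ be the completion of $T_{alg}A$ for the
seminorms
\[
\|\cdot\|_{\alpha,\gamma}=\sum_n\alpha\otimes\gamma^{\otimes2n},
\]
where $\alpha$ and $\gamma$ are continuous seminorms on $A^+$ and $A$.
As a space, $\bar TA$ is isomorphic to $\hat TA$. Let $\bar JA$ be the
closure of $\fj$. Parts (a) and (b) of the next lemma are essentially
\cite[15.1--15.3]{CuW}.

\begin{lemma}\label{bar}
{\rm(a)} $\bar TA$ is a locally convex algebra and $\bar JA$ is an
$m$-algebra.

Let now $0\to N\to X\to A\to0$ be an extension in which $N$ is an
$m$-algebra.

{\rm(b)} Every linear section $\ell:A\to X$ extends to a homomorphism
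$\bar TA\to X$.

{\rm(c)} If $A$ is an $m$-algebra, then so is $X$.
\end{lemma}
\begin{proof}
(a) Given $\gamma$, take any $\alpha\ge\gamma$ with
$\gamma(ax)\le\alpha(a)\alpha(x)$ for $a\in A$, $x\in A^+$. We have
\begin{align*}
\omega(a,b)\sigma(x)&=\omega(a,bx)-\omega(ab,x)+\sigma(a)\omega(b,x),\\
\sigma(a_0)\sigma(a)&=\sigma(a_0a)-\omega(a_0,a).
\end{align*}
So left multiplication by $\sigma(a_0)\omega(a,b)$ moves the leading
letter $x$ out of the leading position. It is therefore bounded for
$\|\cdot\|_{\alpha,\gamma}$, with bound
$\gamma'(a_0)\gamma'(a)\gamma'(b)$ for some continuous seminorm
$\gamma'$. The operator seminorm of left multiplication is thus a
continuous submultiplicative seminorm on $\fj$, and it dominates a
multiple of $\|\cdot\|_{\alpha,\gamma}$. The second identity shows
that left multiplication by $\sigma(A)$ is jointly continuous as well.

(b) Let $\omega_\ell(x,y)=\ell(xy)-\ell(x)\ell(y)$ and $\ell(1)=1$. A
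seminorm on $X^+$ is bounded on $\ell(x)n$ by $\alpha(x)|n|$, for some
$\alpha$ and some submultiplicative seminorm $|\cdot|$ on $N^+$.
Choose $\gamma$ with $|\omega_\ell(x,y)|\le\gamma(x)\gamma(y)$. Then
the pulled back seminorm is bounded by a multiple of
$\|\cdot\|_{\alpha,\gamma}$.

(c) Choose a submultiplicative seminorm $\gamma$ on $A^+$ such that
$|\omega_\ell(x,y)|\le\gamma(x)\gamma(y)$, and such that
$|n\ell(x)|\le|n|'\gamma(x)$ for some seminorm $|\cdot|'$ on $N$.
Give $X^+$ the quotient seminorm of $\gamma\otimes|\cdot|$ under
$x\otimes n\mapsto\ell(x)n$. Every continuous seminorm is dominated by
one of this form. The formulas
\[
\ell(y)\ell(x)n=\ell(yx)n-\omega_\ell(y,x)n,\qquad
n'\ell(x)n=(n'\ell(x))\,n
\]
show that $X$ acts by bounded left multiplications, with a continuous
operator seminorm. We conclude as in (a).
\end{proof}

Let $A_m$ be the quotient of $\bar TA$ by the closure of $\fj^m$. As a
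space,
\[
A_m=A\oplus A^{\hot2}\oplus\dots\oplus A^{\hot(2m-1)}.
\]
So $A_m$ is of type $s$, Fr\'echet, or of countable dimension if $A$
is. The kernel of $A_m\to A$ is a nilpotent $m$-algebra, and $A_m$ is
an $m$-algebra if $A$ is. This kernel is an iterated extension of
algebras with zero product, and these are contractible. Hence
$A_m\to A$ is invertible in $\kkb$.

\section{Rational series}
We write words in $(T_{alg}A)^+$ as $w=x_1\dots x_k$. For linear maps
$f,g$ from $(T_{alg}A)^+$ to vector spaces put
\[
(f*g)(w)=\sum_{w=w'w''}f(w')\otimes g(w''),
\]
where the sum is over the $k+1$ ways of cutting the word $w$.

\begin{lemma}\label{conv}
If $f(\fj^m)=0$ and $g(\fj^n)=0$, then $(f*g)(\fj^{m+n})=0$.
\end{lemma}
\begin{proof}
For words $v,w$ we have
\[
(f*g)(vw)=\sum_{v=v'v''}f(v')\otimes g(v''w)
+\sum_{w=w'w''}f(vw')\otimes g(w'')-f(v)\otimes g(w).
\]
Each of the three terms is bilinear in $v,w$. The first one vanishes
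for $w\in\fj^n$, and the other two vanish for $v\in\fj^m$.
\end{proof}

\begin{definition}
A \emph{rational series} on $A$ with values in $D$ is a linear map
$f:T_{alg}A\to D$ which is continuous on each $A^{\otimes k}$ and
vanishes on $\fj^m$ for some $m$. Equivalently, it is a continuous
linear map $A_m\to D$. We put $f(1)=0$. These series form a ring
$\cE_A(D)$ with the product $(fg)(w)=\sum_{w=w'w''}f(w')g(w'')$.
\end{definition}

The unit of $\cE_A(D)^+$ is the series which is $1$ on the empty word
and $0$ on all others. For $A=\Cz$, the generating functions
$\sum f(\sigma(1)^k)\zeta^k$ identify $\cE_\Cz(D)$ with
$\zeta\,\Cz[\zeta,(1-\zeta)^{-1}]\otimes D$.

The functor $\cE_A$ commutes with matrices and preserves nilpotence.
There are natural homomorphisms $\cE_A(D)\otimes C\to\cE_A(D\hot C)$.
Most importantly, \emph{$\cE_A$ takes extensions to short exact
sequences of rings}, since a series can be lifted by composing it with
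a linear section.

We regard a linear map $\rho:A\to D$ as the series which is $\rho$ on
words of length one and $0$ on longer words. It vanishes on $\fj^2$.
The formal inverse of $1-\rho$ is
\[
x_1\dots x_k\longmapsto\rho(x_1)\cdots\rho(x_k).
\]
So $1-\rho$ is invertible in $\cE_A(D)^+$ if and only if $\rho$
extends to a homomorphism $A_m\to D$ for some $m$. This holds for
every homomorphism $A\to D$ and for $\sigma:A\to A_m$.

Let $G_A(D)$ be the group of invertible matrices $1+f$, where $f$ is a
matrix of any finite size over $\cE_A(D)$, with $u$ and $u\oplus1$
identified. Two elements are \emph{diffotopic} if they are the
endpoints of an element of $G_A(D[0,1])$. Let $\bar G_A(D)$ be the
group of diffotopy classes. The paths $U_t$ show in the usual way that
it is abelian, with $[uv]=[u\oplus v]$, and that conjugation by scalar
matrices acts trivially. So $\bar G_A$ is diffotopy invariant and
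stable under matrices.

\begin{lemma}\label{inj}
Let $0\to I\to E\stackrel q\to Q\to0$ be an extension.

{\rm(a)} If it is split by a homomorphism $r$, then
$\bar G_A(I)\to\bar G_A(E)$ is injective.

{\rm(b)} If $I$ is nilpotent, then $\bar G_A(E)\to\bar G_A(Q)$ is
injective.
\end{lemma}
\begin{proof}
(a) If $v\in G_A(E[0,1])$ joins $1$ to $u\in G_A(I)$, then so does
$v\cdot rq(v)^{-1}\in G_A(I[0,1])$.

(b) A path from $1$ to $q(u)$ lifts linearly to a path from $1$ to
$u$. The lift is invertible because it is invertible modulo a
nilpotent ideal.
\end{proof}

\section{Definition of the groups $\kkr$}
Let $0\to I\to E\to Q\to0$ be an extension. Algebraic $K$-theory
provides a natural index homomorphism
\[
G_A(Q)\to K_0(\cE_A(I)),\qquad u\mapsto[wp_0w^{-1}]-[p_0],
\]
where $w\in G_A(E)$ lifts $u\oplus u^{-1}$. For an idempotent matrix
$e$ over $\cE_A(I)^+$ with scalar part $e_0$, we have the element
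\[
(1+(z-1)e)\,(1+(z-1)e_0)^{-1}\in G_A(SI).
\]
Its diffotopy class is additive in $e$. It is invariant under
conjugation of $e$, because conjugate idempotents are stably joined by
a path. This gives a homomorphism $K_0(\cE_A(I))\to\bar G_A(SI)$. The
composition of the two maps is natural for morphisms of extensions.
Applying it to the extension tensored by $\Cz[0,1]$, we see that it
descends to a natural homomorphism
\[
\delta:\bar G_A(Q)\to\bar G_A(SI),\qquad
\delta[u]=[wZw^{-1}Z^{-1}],\quad Z=z1\oplus1 .
\]
We also define the \emph{Bott map}
\[
b:\bar G_A(D)\to\bar G_A(S^2D),\qquad
b[u]=[(u\otimes p_0)(u\otimes p_1)^{-1}],
\]
where $u\otimes p$ stands for $1+(u-1)\otimes p$. After the split
inclusion of $S^2D$ into $D\hot(S^2\Cz)^+$, the map $b$ is the
difference of the maps induced by the homomorphisms
$d\mapsto d\otimes p_0$ and $d\mapsto d\otimes p_1$. The same two
homomorphisms define $\beta_D$.

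\begin{lemma}\label{cone}
For the cone extension of $D$ we have $\delta=b$.
\end{lemma}
\begin{proof}
We use $3\times3$ block matrices. Let $u_t$ be $U_t(u)$ placed in the
blocks $1,2$, and let $z_t$ be $U_t(z)$ placed in the blocks $1,3$.
Put
\[
c(t,t')=u_t\,z_{t'}\,u_t^{-1}z_{t'}^{-1}.
\]
This is $1$ for $z=1$, for $t=1$, for $t'=1$ and for $t=t'=0$. So
$c(t,0)$ and $c(0,t)$ lie in $G_A(S^2D)$. Both are diffotopic to
$c(t,t)$, through $c(t,\theta t)$ and $c(\theta t,t)$.

Since $u_t$ commutes with $1\oplus1\oplus z^{-1}$, the element
$c(t,0)$ represents $\delta[u]$. Since $z_t$ commutes with
$1\oplus u^{-1}\oplus1$, the element $c(0,t)$ is
$(u\otimes p_0)(u\otimes p_1)^{-1}$, placed in the blocks $1,3$.
\end{proof}

\begin{definition}
For locally convex algebras $A$ and $D$ we put
\[
\kkr(A,D)=\varinjlim_k\,\bar G_A(\cK\hot S^{2k}D),
\]
where the limit is taken over the Bott maps.
\end{definition}

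This functor of $D$ is diffotopy invariant and $\cK$-stable, and it
inherits both statements of Lemma \ref{inj}. An element of $G_A(D)$
has a class in it, through the corner inclusion $D\to\cK\hot D$.

Put $\Delta_0=[1-\id_A]\in\bar G_A(A)$. Define
\[
\Delta_{k+1}=\delta\Delta_k\in\bar G_A(S^{k+1}J^{k+1}A),
\]
where $\delta$ belongs to the $k$-fold suspension of the universal
extension of $J^kA$. A homomorphism $f:J^kA\to\cK\hot S^kD$ gives an
element $(S^kf)_*\Delta_k$ of $\bar G_A(S^k(\cK\hot S^kD))$. We
identify this group with $\bar G_A(\cK\hot(S^2)^kD)$ by pairing the
$i$-th variables of the two factors $S^k$.

\begin{proposition}\label{nu}
The assignment $f\mapsto(S^kf)_*\Delta_k$ defines a homomorphism
\[
\nu:\kkb(A,D)\to\kkr(A,D),
\]
which is natural for homomorphisms in $D$. It satisfies $\nu[g]=[1-g]$
for $g:A\to D$, and it is compatible with $kk\to\kka$.
\end{proposition}
\begin{proof}
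The element $(S^kf)_*\Delta_k$ depends only on the diffotopy class of
$f$, and it is additive for orthogonal sums. Let $f'$ be the image of
$f$ at the next stage of the inductive limit. Then $f$ and $f'$ are
part of a morphism from the universal extension of $J^kA$ to the cone
extension. Naturality of $\delta$ and Lemma \ref{cone} give
\[
(S^{k+1}f')_*\Delta_{k+1}=b\bigl((S^kf)_*\Delta_k\bigr).
\]
So $\nu$ is well defined. The formula for $\nu[g]$ is the case $k=0$.
The last claim follows from naturality of $\delta$ for the maps
$J^kA\to\hat J^kA$.
\end{proof}

\section{Morita invariance}
Let $B$ be a unital locally convex algebra, let $V,V'$ be complete
locally convex spaces, and let
$\langle\,\cdot,\cdot\,\rangle:V'\times V\to B$ be continuous and
bilinear. Then $\cM=V\hot B\hot V'$ is a locally convex algebra with
the product
\[
(v\otimes d\otimes y)(v'\otimes d'\otimes y')
=v\otimes d\langle y,v'\rangle d'\otimes y'.
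\]
It is an $m$-algebra if $B$ is. Indeed,
$\gamma\otimes|\cdot|\otimes\gamma'$ is submultiplicative if $|\cdot|$
is and if $|\langle y,v\rangle|\le\gamma'(y)\gamma(v)$.

A \emph{frame} for the pairing consists of linear maps
$\xi=(\xi_i):V\to s\hot B$ and $\eta=(\eta_i):V'\to s\hot B$ such that
\[
\langle y,v\rangle=\sum_i\eta_i(y)\xi_i(v).
\]
It defines a homomorphism
\[
\varphi:\cM\to\cK\hot B,\qquad
\varphi(v\otimes d\otimes y)=\bigl(\xi_i(v)\,d\,\eta_j(y)\bigr)_{ij}.
\]
The first lemma is the rotation argument of \cite[\S7]{CuW}.

\begin{lemma}\label{unique}
Any two frames define diffotopic homomorphisms.
\end{lemma}
\begin{proof}
The pair $(\cos\theta\,\xi\oplus\sin\theta\,\xi',\;
\cos\theta\,\eta\oplus\sin\theta\,\eta')$ is a frame for every
$\theta$. It joins $\varphi\oplus0$ to $0\oplus\varphi'$. Under an
isomorphism $M_2(\cK)\cong\cK$ both corner inclusions are diffotopic
to the identity.
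\end{proof}

\begin{lemma}\label{frames}
Let $V$ and $V'$ be of type $s$. A frame exists if $B$ is Fr\'echet,
or if $V,V'$ are Fr\'echet, or if $V,V'$ have countable dimension and
the fine topology.
\end{lemma}
\begin{proof}
In the first two cases the pairing factors through $s\times s$, so we
may assume $V=V'=s$. Put $c_{ij}=\langle e_i,e_j\rangle$ and split the
pairing along the diagonal:
\[
\langle y,v\rangle=\sum_iy_i\cdot\Bigl(\sum_{j\ge i}c_{ij}v_j\Bigr)
+\sum_j\Bigl(\sum_{i>j}y_ic_{ij}\Bigr)\cdot v_j .
\]
For each seminorm on $B$ we have $|c_{ij}|\le C(1+i)^k(1+j)^k$ for
some $C$ and $k$. Therefore
\[
\sum_i(1+i)^N\Bigl|\sum_{j\ge i}c_{ij}v_j\Bigr|
\le C\sum_j(1+j)^{N+2k+1}|v_j| ,
\]
and there is a symmetric estimate for the second bracket. So the
splitting exhibits a frame. In the third case the same formula works
with respect to any bases, and all sums are finite.
\end{proof}

\section{Quasihomomorphisms}
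We now construct the inverse of $\nu$. Throughout this section $(A,D)$
is a regular pair. Let $u=1-f$ be invertible in $\cE_A(D)^+$, and
choose $m$ such that $f$ and $u^{-1}$ vanish on $\fj^m$. The Hankel
form
\[
A_m\times A_m^+\to D^+,\qquad\langle y,v\rangle=f(yv),
\]
defines an algebra $\cM=A_m^+\hot D^+\hot A_m$. The algebra $A_m$ acts
on it by multipliers:
\[
a(v\otimes d\otimes y)=av\otimes d\otimes y,\qquad
(v\otimes d\otimes y)a=v\otimes d\otimes ya .
\]
So we have a split extension $0\to\cM\to\cM\rtimes A_m\to A_m\to0$. By
Lemma \ref{bar}(c) it consists of $m$-algebras if $A$ and $D$ are
$m$-algebras. Define linear maps $\rho,\bar\rho:A\to\cM\rtimes A_m$ by
\[
\rho(x)=\sigma(x),\qquad
\bar\rho(x)=\sigma(x)+1\otimes1\otimes\sigma(x).
\]
The map $\bar\rho$ is the companion matrix of $u$.

\begin{lemma}\label{companion}
The maps $\rho$ and $\bar\rho$ extend to homomorphisms
$\pi,\bar\pi:A_{3m}\to\cM\rtimes A_m$ which agree modulo $\cM$.
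\end{lemma}
\begin{proof}
This is clear for $\rho$. Expand $\bar\rho(x_1)\cdots\bar\rho(x_k)$
according to the set of positions at which the second summand is
taken. If this set is not empty, the letters before its first element
go into the left factor of $\cM$. The letters from its last element on
go into the right factor. The letters in between are divided into
blocks, and each block contributes its value under $f$. Summing over
all divisions gives $u^{-1}=\sum f^n$. So, for $w=x_1\dots x_k$,
\[
\bar\rho(x_1)\cdots\bar\rho(x_k)
=w+\sum_{w=w'w''w''',\ w'''\ne1}w'\otimes u^{-1}(w'')\otimes w'''.
\]
The sum is a convolution of three linear maps, each of which vanishes
on $\fj^m$. By Lemma \ref{conv} it vanishes on $\fj^{3m}$.
\end{proof}

Let $\kappa\in\kkb(A,A_{3m})$ be inverse to the projection. By split
exactness we have an element
\[
\lambda(u)=\kappa\cdot([\bar\pi]-[\pi])\in\kkb(A,\cM).
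\]
Lemma \ref{frames} provides a frame, and hence a homomorphism
$\varphi:\cM\to\cK\hot D^+$. We put
\[
\mu(u)=\lambda(u)\cdot[\varphi]\in\kkb(A,D^+).
\]
A matrix $u\in G_A(D)$ of size $r$ is treated as a single series with
values in $M_r(D)$.

\begin{proposition}\label{mu}
This construction defines a homomorphism
$\mu:\bar G_A(D)\to\kkb(A,D)$, which is natural for homomorphisms in
$D$. We have $\mu[1-g]=[g]$ for $g:A\to D$, and
$\mu(b[u])=\mu[u]\cdot\beta_D$.
\end{proposition}
\begin{proof}
By Lemma \ref{unique}, $\mu(u)$ does not depend on the frame. If $m$
is increased, the new algebra $\cM\rtimes A_m$ projects onto the old
one, compatibly with $\pi$ and $\bar\pi$, and a frame pulls back to a
frame. So $\mu(u)$ does not depend on $m$.

A homomorphism $D\to D'$ induces a map $\cM\to\cM'$, compatible with
$\pi$ and $\bar\pi$, and takes frames to frames. This proves
naturality. For $D=0$ we may use the zero frame, so $\mu(u)=0$.
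Naturality for $D\to0$ now shows that $\mu(u)$ lies in the summand
$\kkb(A,D)$. Naturality for the evaluations on $D[0,1]$ shows that
$\mu(u)$ depends only on the diffotopy class. Naturality for the
projections of $D\oplus D$ and for $D\oplus D\to M_2(D)$ gives
$\mu(u\oplus v)=\mu(u)+\mu(v)$. The formula for $b$ follows, since $b$
and $\beta_D$ are given by the same difference of homomorphisms.

Finally let $u=1-g$, and let $\epsilon:A_m^+\to\Cz$ be the
augmentation. The series $f=g$ satisfies $f(yv)=f(y)\epsilon(v)$. So
$\xi=\epsilon$, $\eta=f$ is a frame with one component. The
homomorphism $\varphi:\cM\to D^+$ extends by zero on $A_m$ to a
homomorphism on $\cM\rtimes A_m$. Then $\varphi\bar\rho=g$ and
$\varphi\rho=0$, whence $\mu(u)=[g]$.
\end{proof}

We apply this to $\cK\hot S^{2k}D$ and use stability and the inverse
of $\beta^k$. The result is a natural homomorphism
\[
\mu:\kkr(A,D)\to\kkb(A,D).
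\]

\begin{lemma}\label{munu}
We have $\mu\nu=\id$.
\end{lemma}
\begin{proof}
Fix $A$. Then $\theta=\mu\nu$ is an additive natural endomorphism of
$\kkb(A,\cdot)$ on the algebras which form a regular pair with $A$. It
fixes the class of every homomorphism from $A$ to such an algebra.

Consider the classes $y$ between such algebras for which
$\theta(x\cdot y)=\theta(x)\cdot y$ for all $x$. They include the
homomorphisms and are closed under sums, products and inverses. So
they include the connecting classes $\pm[j_q][i_q]^{-1}$ of
extensions. They also include the Bott elements, since these are
differences of homomorphisms up to a split inclusion.

Let $x\in\kkb(A,D)$ be represented by $f:J^nA\to\cK\hot S^nD$, with
$n=2k$. We claim that the universal extensions of
$A,JA,\dots,J^{n-1}A$ map to a chain of extensions
\[
0\to Q_{i+1}\to E_i\to Q_i\to0,\qquad0\le i<n,
\]
of algebras forming regular pairs with $A$, such that $f$ factors
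through a homomorphism $f'$ on $Q_n$. If $A$ is Fr\'echet or of
countable dimension, we take the universal extensions themselves.
Otherwise $D$ is Fr\'echet. We then choose countably many seminorms on
each $J^iA$, submultiplicative in the case of $kk$, such that $f$ and
the products on the algebras $TJ^iA=J^{i+1}A\oplus J^iA$ are
continuous for them. This is possible by enlarging the families
countably many times. We take the Hausdorff completions.

By the definition of $\kkb$, the class $S^nx$ is, up to sign, the
product of the connecting classes of the suspended universal
extensions and of $[f]$. Let $g:A\to Q_0$ be the given map, and let
$\partial_i\in\kkb(S^{n-i}Q_i,S^{n-i-1}Q_{i+1})$ be the connecting
classes for the chain. By naturality,
\[
x\cdot\beta_D^k=\beta_A^k\cdot S^nx
=\pm[g]\cdot\beta_{Q_0}^k\cdot\partial_0\cdots\partial_{n-1}\cdot[f'].
\]
Thus $x=[g]\cdot y$ for a class $y$ of the kind considered above, and
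$\theta(x)=x$.
\end{proof}

\begin{lemma}\label{numu}
For $u\in G_A(D)$, the element $\nu(\mu(u))$ is the class of $u$ in
$\kkr(A,D)$.
\end{lemma}
\begin{proof}
By stability under matrices we may assume that $u=1-f$ has size one.
The elements $\nu(\kappa)$ and $[1-\sigma]$ of $\kkr(A,A_{3m})$ both
project to $[1-\id_A]$. So they are equal by Lemma \ref{inj}(b). The
image of $\nu(\lambda(u))$ in $\kkr(A,\cM\rtimes A_m)$ is therefore
$[1-\bar\rho]-[1-\rho]$. Now
\[
(1-\bar\rho)(1-\rho)^{-1}=1-(\bar\rho-\rho)(1-\rho)^{-1}=1-h,
\]
where $h(w)=1\otimes1\otimes w$ for nonempty words $w$. By Lemma
\ref{inj}(a), $\nu(\lambda(u))=[1-h]$ in $\kkr(A,\cM)$.

The series $h$ has values in the right ideal
$\cM_0=1\otimes D^+\hot A_m$ of $\cM$. So does
$(1-h)^{-1}-1=h(1-h)^{-1}$. Thus $1-h\in G_A(\cM_0)$. The algebra
$\cM_0$ belongs to the restricted pairing $A_m\times\Cz1\to D^+$. This
has the frame $\xi(1)=1$, $\eta(y)=f(y)$ with one component, whose
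homomorphism is
\[
\varphi_0(1\otimes d\otimes y)=d\,f(y).
\]
By Lemma \ref{unique}, the restriction of $\varphi$ to $\cM_0$ is
diffotopic to $\varphi_0$ placed in the corner. Since
$\varphi_0\circ h=f$, we get $\nu(\mu(u))=[1-f]$ in $\kkr(A,D^+)$. By
Lemma \ref{inj}(a) this equality holds in $\kkr(A,D)$.
\end{proof}

\begin{theorem}\label{main}
For every regular pair $(A,D)$ the map
\[
\nu:\kka(A,D)\to\kkr(A,D)
\]
is an isomorphism. If $A$ and $D$ are $m$-algebras, then
$\nu:kk(A,D)\to\kkr(A,D)$ is an isomorphism as well.
\end{theorem}
\begin{proof}
By Lemma \ref{munu} it suffices to show that $\mu$ is injective. Let
an element of its kernel be represented by $u\in G_A(D')$, where
$D'=\cK\hot S^{2k}D$. Then $\mu(u)=0$ in $\kkb(A,D')$. By Lemma
\ref{numu}, the class of $u$ in $\kkr(A,D')$ is zero. So, for some
$l$, the element $b^l[u]$ is killed by the corner inclusion
$S^{2l}D'\to\cK\hot S^{2l}D'$. This inclusion is diffotopic to an
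isomorphism, because $D'$ contains a tensor factor $\cK$. Hence
$b^l[u]=0$.
\end{proof}

\begin{corollary}\label{compare}
Let $A$ and $B$ be $m$-algebras. Assume that $A$ is of type $s$ and
that one of them is Fr\'echet. Then the natural map
\[
kk_*(A,B)\to\kka_*(A,B)
\]
is an isomorphism. In particular, $kk\to\kka$ is fully faithful on
Fr\'echet $m$-algebras of type $s$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to $B$ and $SB$, and use the last statement
of Proposition \ref{nu}.
\end{proof}

Thus, on these algebras, computations that pass through algebras like
$W$ are valid in $kk$. For $A=\Cz$ the corollary identifies
$\kka_*(\Cz,B)$ with $K_*(B)$ for Fr\'echet $m$-algebras $B$, so the
coefficient ring $R$ of \cite{CuW} is $\Zz$.

The proof also answers the second question of the introduction. Let
$J^{(m)}A$ be the closure of $\fj^m$ in $TA$. We identify $A_m$ with
$A$ in $\kka$, and denote by $\varepsilon_m\in\kka(SA,J^{(m)}A)$ the
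connecting class of
\[
0\to J^{(m)}A\to TA\to A_m\to0 .
\]

\begin{corollary}\label{lengthone}
Let $(A,D)$ be regular. Up to suspension and Bott periodicity, every
element of $\kka(A,D)$ has the form $\varepsilon_m\cdot[\psi]$, for
some $m$, $k$ and some homomorphism
\[
\psi:J^{(m)}A\to\cK\hot S^{2k+1}D .
\]
\end{corollary}
\begin{proof}
The element is $\mu(u)$ for a series $u$ with values in a matrix
algebra $D'$ over $\cK\hot S^{2k}D$. Let $X$ be the algebra of pairs
$(a,c)$, where $a\in A_{3m}$ and $c$ is a path in $\cM\rtimes A_m$
from $\pi(a)$ to $\bar\pi(a)$ which is constant modulo $\cM$. The
extension
\begin{equation}\label{path}
0\to S\cM\to X\to A_{3m}\to0
\end{equation}
is the one attached to the quasihomomorphism $(\pi,\bar\pi)$ in
\cite[\S6]{CuW}. Its connecting class is $\pm S\lambda(u)$. Indeed, it
is pulled back from the extension of
$(\cM\rtimes A_m)\times_{A_m}(\cM\rtimes A_m)$ by paths, whose
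connecting class vanishes on the diagonal and is $\pm1$ on
$\cM\oplus0$.

A linear lift of $\sigma$ to $X$ extends to $TA\to X$, and this
restricts to $J^{(3m)}A\to S\cM$. We compose with $S\varphi$. Since
the Hankel form has values in $D'$, the map $\varphi$ sends products
into $\cK\hot D'$. So $J^{(6m)}A$ is mapped to $\cK\hot SD'$, and this
gives $\psi$. The sign can be changed by reversing the interval.
\end{proof}

\begin{remark}
The hypothesis on $A$ enters only through Lemma \ref{frames}. The map
$\nu$ and the quasihomomorphism $(\pi,\bar\pi)$ exist for every $A$.
For a Banach algebra $A$, however, the Hankel form need not be
compact, and we do not know how to pass from $\cM$ to $\cK\hot D^+$.
\end{remark}

\section{Approximation by $m$-algebras}\label{approx}
An algebra such as $W$ has no nonzero homomorphism to an $m$-algebra.
We show that its bivariant $K$-groups with values in $m$-algebras are
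nevertheless those of the $m$-algebra $\bar JA$.

\begin{lemma}\label{split}
Every extension $0\to N\to X\to\bar TA\to0$ in which $N$ is an
$m$-algebra is split by a homomorphism.
\end{lemma}
\begin{proof}
The kernel of $X\to A$ is an extension of $\bar JA$ by $N$. By Lemma
\ref{bar}(a),(c) it is an $m$-algebra. By Lemma \ref{bar}(b), a linear
lift $A\to X$ of $\sigma$ extends to a homomorphism $\bar TA\to X$.
This is a section, since $\sigma(A)$ generates a dense subalgebra.
\end{proof}

\begin{theorem}\label{adjoint}
Let $A$ be a locally convex algebra of type $s$ and let $B$ be an
$m$-algebra. Assume that one of them is Fr\'echet. Then the product
with the class of $0\to\bar JA\to\bar TA\to A\to0$ is an isomorphism
\[
kk_{*+1}(\bar JA,B)\stackrel\cong\longrightarrow\kka_*(A,B).
\]
\end{theorem}
\begin{proof}
Put $P=\bar TA$. By Lemma \ref{types}, $P$ and $\bar JA$ are of type
$s$, and they are Fr\'echet if $A$ is. Corollary \ref{compare} gives
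$kk_*(\bar JA,B)\cong\kka_*(\bar JA,B)$. By the long exact sequence it
remains to show that $\kka_*(P,B)=0$.

By Theorem \ref{main}, every element of this group is $\mu(u)$ for an
invertible series $u$ on $P$ with values in an $m$-algebra. The
corresponding algebra $\cM$ is then an $m$-algebra. The kernel of
$P_{3m}\to P$ is an $m$-algebra too. So Lemma \ref{split} gives a
homomorphism section $r:P\to P_{3m}$, and $\kappa=[r]$. Pull back the
extension \eqref{path} along $r$. Its kernel $S\cM$ is an $m$-algebra,
so it splits by Lemma \ref{split}. A splitting is a diffotopy from
$\pi r$ to $\bar\pi r$. Hence $\lambda(u)=0$ and $\mu(u)=0$.
\end{proof}

\begin{corollary}
On Fr\'echet algebras of type $s$, the fully faithful functor
$kk\to\kka$ has the left adjoint $A\mapsto S\bar JA$.
\end{corollary}

For the Weyl algebra we have $W\cong\Cz$ in $\kka$ by
\cite[\S12]{CuW}. So $kk_{*+1}(\bar JW,B)\cong K_*(B)$ for every
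Fr\'echet $m$-algebra $B$.

\section{Long exact sequences}
The exact sequences of \cite{CuDoc} and \cite{CuW} require a linear
section. Theorem \ref{main} allows us to dispense with it in the
second variable.

\begin{theorem}
Let $A$ be of type $s$, and let $0\to I\to E\stackrel q\to Q\to0$ be
an exact sequence of Banach algebras, not assumed to have a linear
section. Then there is an exact sequence
\[
\begin{array}{ccccc}
\kka_0(A,I)&\longrightarrow&\kka_0(A,E)&\longrightarrow&\kka_0(A,Q)\\[2pt]
\uparrow&&&&\downarrow\\[2pt]
\kka_1(A,Q)&\longleftarrow&\kka_1(A,E)&\longleftarrow&\kka_1(A,I).
\end{array}
\]
If $A$ has countable dimension and the fine topology, the same holds
for every exact sequence of Fr\'echet algebras.
\end{theorem}
\begin{proof}
Call an exact sequence of Fr\'echet algebras \emph{liftable} if, for
all $m$, every linear map $A_m\to s\hot Q$ lifts to $s\hot E$. The
given sequence is liftable. In the Banach case the map factors through
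$s$. A map $s\to s\hot Q$ is a matrix over $Q$ subject only to bounds
on the norms of its entries, and we lift the entries with control of
their norms. In the second case we lift the images of a basis.

The spaces $\cK$, $S\Cz$ and $\Cz[0,1)$ are isomorphic to $s$, and
tensoring with $s$ is exact on Fr\'echet spaces. So liftability is
preserved by tensoring with these algebras. It also passes to the
sequences
\begin{gather}
0\to SI\to E[0,1)\to C_q\to0,\label{first}\\
0\to I\to C_q\to Q[0,1)\to0.\label{second}
\end{gather}
For \eqref{second}, lift from $Q[0,1)$ to $E[0,1)$ and map to $C_q$.
For \eqref{first}, lift the component in $Q[0,1)$ and correct the
value at $0$ by an $I$-valued map times a cutoff function. The functor
$\cE_A$ is exact on liftable sequences, so $\delta$ is defined and
natural for them.

We show that $F=\kkr(A,\cdot)$ is half exact on liftable sequences. We
suppress the factor $\cK\hot S^{2k}\Cz$. If $u\in G_A(E)$ and $q(u)$
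is diffotopic to $1$, then $u$ is the image of some
$\tilde u\in G_A(C_q)$. The sequence \eqref{first} maps to the cone
extension of $E$. So by Lemma \ref{cone} the element
$\delta[\tilde u]\in\bar G_A(S^2I)$ maps to $b[u]$. This proves half
exactness.

Applied to \eqref{second}, this shows that
$(i_q)_*:F(I)\to F(C_q)$ is surjective, since $Q[0,1)$ is
contractible. The cone extension of $I$ maps to \eqref{first}, whence
$\delta\circ(i_q)_*=b$. So $(i_q)_*$ is also injective. The same holds
after suspension. By Theorem \ref{main} we obtain
$\kka_*(A,I)\cong\kka_*(A,C_q)$, and the assertion follows from the
mapping cone sequence.
\end{proof}

By Corollary \ref{compare}, the theorem also holds for $kk$ if all the
algebras are $m$-algebras.

\section{Stabilization by Schatten ideals}
Let $1<p<\infty$. Cuntz and Thom \cite[6.2.1]{CT} proved that
$\kka_0(\Cz,D\hot\cL_p)$ is the algebraic $K$-group $K_0(D\hot\cL_p)$.
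We now show that, with these coefficients, the bivariant groups are
algebraic $K$-groups too. Neither diffotopies nor an inductive limit
over Bott maps are needed.

We use two known results about functors from locally convex algebras
to abelian groups. If $H$ is split exact and $M_2$-stable, then
$H(\,\cdot\,\hot\cL_p)$ is diffotopy invariant \cite[4.2.1]{CT}. A
functor which is diffotopy invariant, half exact on extensions and
$\cK$-stable factors through $\kka$, see \cite[\S5]{CoT} and
\cite[7.26]{CMR}.

\begin{theorem}
For every regular pair $(A,D)$ there is a natural isomorphism
\[
\kka_1(A,D\hot\cL_p)\;\cong\;K_0\bigl(\cE_A(D\hot\cL_p)\bigr).
\]
\end{theorem}
\begin{proof}
The functor $K_0\circ\cE_A$ is half exact, split exact and
$M_2$-stable. So $F(D)=K_0(\cE_A(D\hot\cL_p))$ is half exact and
diffotopy invariant.

It is also $\cK$-stable. Let $\iota:\cL_p\to\cK\hot\cL_p$ be the
corner inclusion, and let $\theta:\cK\hot\cL_p\to\cL_p$ be induced by
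a unitary $\ell^2\otimes\ell^2\to\ell^2$. Then $\theta\iota$ is
conjugation by an isometry. This isometry is a multiplier of
$\cE_A(D\hot\cL_p)$, so $\theta\iota$ induces the identity on $K_0$.
The map $\iota\theta$ is diffotopic to $\id_\cK\otimes\theta\iota$,
because the two corner inclusions $\cK\to\cK\hot\cK$ are diffotopic.
Hence $F$ factors through $\kka$.

Put $D'=D\hot\cL_p$. The cone extension gives an exact sequence
\[
G_A(D'[0,1))\to G_A(D')\to F(SD)\to F(D[0,1))=0 .
\]
Thus $\bar G_A(D')\cong F(SD)$. It follows that
$D\mapsto\bar G_A(D\hot\cL_p)$ is $\cK$-stable and that its Bott map,
which is induced by $\beta_D$, is bijective. With Theorem \ref{main}
we get
\[
\kka(A,D')\cong\kkr(A,D')\cong\bar G_A(D')\cong F(SD).
\]
Now replace $D$ by $SD$ and use $F(S^2D)\cong F(D)$.
\end{proof}

\end{document}
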